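\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[KOSZULITY BY DIVISION OF POLYNOMIALS]
{KOSZULITY OF SPLITTING ALGEBRAS BY DIVISION OF POLYNOMIALS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Splitting algebras, Koszul algebras, free resolutions, cell complexes}
\subjclass[2020]{16S37; 16E05; 55U10}

\begin{abstract}
Using division of polynomials, we construct a free resolution of the
ground field over the splitting algebra of any layered graph. This gives
a short, self-contained proof of the theorem of Retakh, Serconek and Wilson
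relating Koszulity to the Euler characteristic of a manifold. In particular,
the algebra of a closed oriented surface is Koszul exactly when the surface
is a sphere.
\end{abstract}
\maketitle

\section{INTRODUCTION}

Let $\Gamma$ be a layered graph, and attach to each directed path
$e_1,\dots,e_m$ the polynomial
$$(t-e_1)(t-e_2)\cdots(t-e_m)$$
in a central variable $t$. The {\it splitting algebra} $A=A(\Gamma)$ of
Gelfand, Retakh, Serconek and Wilson \cite{GRSW} is the universal algebra on
the edges of $\Gamma$ in which this polynomial depends only on the two ends
of the path.

A regular cell decomposition of a compact connected manifold $M$ gives a
layered graph whose vertices are $\emptyset$, the cells, and $M$. Its splitting
algebra is quadratic. Retakh, Serconek and Wilson \cite{RSW3} showed that
the identity $H(A,z)H(A^!,-z)=1$ between Hilbert series, called
{\it numerical Koszulity}, restricts the Euler characteristic $\chi(M)$. For
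a closed oriented surface they showed that Koszulity, numerical Koszulity and
the equality $\chi(M)=2$ are equivalent. We reprove these results as
Theorem~\ref{manifold} and Corollary~\ref{sphere}.

The original proof compares the two Hilbert series and then studies a lattice
of subspaces. The series of $A$ is taken from \cite{RSW2}, where it is obtained
from the linear basis constructed in \cite{GRSW}. Later proofs pass through an
associated graded algebra $\gr A$. Cassidy, Phan and Shelton \cite{CPS} treated
manifolds of every dimension in this way, and Kloefkorn and Shelton \cite{KS}
related the Koszulity of $\gr A$ to the Cohen--Macaulay property.

The work closest to ours, and the most direct earlier approach that we know,
is Shelton's \cite{Sh}. He constructs a free resolution of the ground field over
$\gr A$ and proves it exact by a contracting homotopy, defined using the basis of
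\cite{GRSW}. A spectral sequence then carries information back to $A$. He also
points out that his formulas do not give a resolution over $A$ itself.

In Sections 2 and 3 we obtain a resolution over $A$ itself. Up to indexing, its
generators are Shelton's. The simplicial complexes $\Delta_j(v)$ of Section 4
are those of \cite{RSW4, Sh}, and we use them as Shelton does. Two things are new.
The first is the differential, which multiplies by the whole polynomial of a path
where Shelton's multiplies by the product of its edges. The second is the proof
of exactness, a short induction on the degree. It needs no basis of $A$, no
algebra $\gr A$ and no formula for a Hilbert series. The only outside results
we use are textbook facts about graded algebras and cell complexes, stated
where they are needed.

The theorems on manifolds are read off from the resolution in Sections 5 and 6.
Section 7 recovers the two further families of Koszul algebras found in
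\cite{RSW3}.

\section{SPLITTING ALGEBRAS AND DIVISION WITH REMAINDER}

Fix a field $K$. A {\it layered graph} of {\it height} $n$ is a finite directed
graph $\Gamma=(V,E)$ with $V=V_0\sqcup\dots\sqcup V_n$, in which every edge
goes from some $V_i$ to $V_{i-1}$. Write $|v|=i$ for $v\in V_i$, and write
$v>u$ if there is a path of positive length from $v$ to $u$. We always assume
that $V_0=\{*\}$ and that $v>*$ for all $v\ne *$.

The graded $K$-algebra $A=A(\Gamma)$ is generated by the edges, each of
degree one. Its relations say that for $v>u$ the polynomial
$$P_{vu}=(t-e_1)\cdots(t-e_m)\in A[t]$$
is the same for all paths $e_1,\dots,e_m$ from $v$ to $u$. This polynomial
is monic of degree $|v|-|u|$, and it is homogeneous if $t$ is given degree one.
Put $P_v=P_{v*}$ and $P_*=1$. For $v>u>w$ we have
\begin{equation}\label{mult}
P_{vu}P_{uw}=P_{vw},\qquad P_{vu}P_u=P_v .
\end{equation}

Thus $P_u$ is a right divisor of $P_v$ whenever $v>u$. We first check that
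these divisibility conditions define $A$. Let $T$ be the free algebra on
symbols $x_{v,k}$ of degree $|v|-k+1$, where $v\in V$ and $1\le k\le |v|$. Put
$$Q_v=t^{|v|}+\sum_{k=1}^{|v|}x_{v,k}\,t^{k-1}\in T[t].$$
For $v>u$, division by the monic polynomial $Q_u$ gives a unique expression
$$Q_v=Q_{vu}Q_u+r_{vu},\qquad \deg_t r_{vu}<|u| .$$
Let $J\subseteq T$ be the ideal generated by the coefficients of all the $r_{vu}$.

\begin{lem}\label{pres}
The homomorphism $T\to A$ that takes each $Q_v$ to $P_v$ takes $Q_{vu}$ to
$P_{vu}$ and induces an isomorphism $T/J\cong A$.
\end{lem}

\begin{proof}
By \eqref{mult} and the uniqueness of division, $Q_{vu}\mapsto P_{vu}$ and
$r_{vu}\mapsto0$. So we have a map $T/J\to A$.

Conversely, send an edge $e$ from $v$ to $u$ to the element $\bar e\in T/J$
defined by $Q_{vu}=t-\bar e$. For any path $e_1,\dots,e_m$ from $v$ to $w$,
$$(t-\bar e_1)\cdots(t-\bar e_m)\,Q_w=Q_v\quad\text{in }(T/J)[t].$$
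Since $Q_w$ is monic, the product in front of it depends only on $v$ and $w$.
So $e\mapsto\bar e$ defines a map $A\to T/J$, and the case $w=*$ shows that it
takes $P_v$ to $Q_v$. The two maps are inverse to each other on generators.
\end{proof}

\section{A FREE RESOLUTION OVER $A(\Gamma)$}

Let $D=A[t,t^{-1}]/A[t]$, and let $\Res f$ be the coefficient of $t^{-1}$ in
$f\in D$. Let $D_m\subseteq D$ be the free left $A$-module with basis
$t^{-1},\dots,t^{-m}$. It is stable under right multiplication by $A[t]$.
For $p\ge1$ define
$$F_p=\bigoplus_{v_1>\dots>v_p>*}D_{|v_p|}\,[v_1,\dots,v_p].$$
This is a free left $A$-module. Its basis elements are the
$t^{-k}[v_1,\dots,v_p]$ with $1\le k\le|v_p|$, and we give such an element
the degree $|v_1|-k+1\ge1$. Define $\partial:F_p\to F_{p-1}$ for $p\ge2$ by
\begin{equation}\label{diff}
\begin{split}
\partial\bigl(f[v_1,\dots,v_p]\bigr)={}&fP_{v_1v_2}[v_2,\dots,v_p]\\
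&+\sum_{i=2}^p(-1)^{i-1}f[v_1,\dots,\widehat{v_i},\dots,v_p],
\end{split}
\end{equation}
where the term $i=p$ uses the inclusion $D_{|v_p|}\subseteq D_{|v_{p-1}|}$.
Define $\varepsilon:F_1\to A$ by
$$\varepsilon\bigl(f[v]\bigr)=\Res(fP_v).$$
These maps are $A$-linear and preserve degrees. By the first identity in
\eqref{mult}, the terms of $\partial^2$ cancel in pairs, as for the simplicial
boundary. So $F=(\dots\to F_2\to F_1\to0)$ is a complex. Let $A_+$ and $T_+$
denote the ideals of elements without constant term.

\begin{lem}\label{start}
The sequence $F_2\xrightarrow{\ \partial\ }F_1\xrightarrow{\ \varepsilon\ }A_+\to0$
is exact.
\end{lem}

\begin{proof}
As $T_+$ is a free left $T$-module on the $x_{v,k}$, Lemma~\ref{pres} lets us
identify $T_+/JT_+$ with $F_1$ by $x_{v,k}\leftrightarrow t^{-k}[v]$. Then
$\varepsilon$ is the projection $T_+/JT_+\to T_+/J=A_+$. Its kernel $J/JT_+$ is
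generated, as a left module, by the coefficients of the $r_{vu}$. Write
$Q_{vu}=\sum q_it^i$. For $1\le k\le|u|$, the coefficient of $t^{k-1}$ in
$-r_{vu}=Q_{vu}Q_u-Q_v$ is
$$\sum_{l=1}^kq_{k-l}\,x_{u,l}-x_{v,k}.$$
In $F_1$ this equals $t^{-k}P_{vu}[u]-t^{-k}[v]=\partial(t^{-k}[v,u])$.
\end{proof}

\begin{thm}\label{res}
The sequence
$\dots\to F_2\xrightarrow{\ \partial\ }F_1\xrightarrow{\ \varepsilon\ }A\to K\to0$
is a graded free resolution of the left $A$-module $K$.
\end{thm}

\begin{proof}
By Lemma~\ref{start}, it remains to show that $H_p(F)=0$ for $p\ge2$.

Call $(v_p,k)$ the {\it type} of the basis element $t^{-k}[v_1,\dots,v_p]$.
Partially order the types by
$$(v,l)\prec(u,k)\quad\text{if }\ l<k,\ \text{ or if }\ l=k\text{ and }v>u.$$
Formula \eqref{diff} shows that $\partial$ never increases the type. So if
$S$ is an {\it initial} set of types, that is, one closed downwards under
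$\prec$, then the basis elements with types in $S$ span a subcomplex $F(S)$.
Call $S$ {\it convex} if $S=S_1\setminus S_0$ for initial sets
$S_0\subseteq S_1$, and then put $F(S)=F(S_1)/F(S_0)$. The differential of $F(S)$
is \eqref{diff} with the terms of types outside $S$ omitted. We prove the
following statement by induction on $N$; it is trivial for $N\le0$.
\begin{center}
{\it For all convex $S$ and all $p\ge2$, the module $H_p(F(S))$ is zero in degree $N$.}
\end{center}
Adding the types in $S$ one at a time, in an order compatible with $\prec$,
filters $F(S)$ by subcomplexes whose successive quotients have one type each.
By the long exact homology sequence, we may assume that $S=\{(u,k)\}$.

Put $m=|u|+1$, and let
$$L=\{(v,l): l<m\},\qquad U=\{(v,m): v>u\}.$$
Both $L$ and $L\cup U$ are initial, so $U$ is convex. For $p\ge1$, appending $u$
to a chain gives an isomorphism
$$F(U)_p\to F(S)_{p+1},\qquad
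t^{-m}[v_1,\dots,v_p]\mapsto t^{-k}[v_1,\dots,v_p,u].$$
In both $F(U)$ and $F(S)$, only the constant term $P_{v_1v_2}(0)$ of $P_{v_1v_2}$
contributes to the differential, and in $F(S)$ the term that deletes $u$ is
omitted. So these isomorphisms commute with the differentials
$F(U)_{p+1}\to F(U)_p$ and $F(S)_{p+2}\to F(S)_{p+1}$. They raise degrees by
$m-k>0$. The induction hypothesis for $U$ therefore proves the statement for
$p\ge3$.

Now let $p=2$. A cycle of degree $N$ in $F(S)_2$ corresponds to an element
$$x=\sum_{v>u}a_vt^{-m}[v]\qquad\text{with}\qquad\sum_{v>u}a_vP_{vu}(0)=0,$$
of some degree $N'<N$. We must show that $x$ is a boundary in $F(U)$.
The second equation says that $g=\sum a_vt^{-m}P_{vu}$ lies in
$D_{m-1}=D_{|u|}$. Hence
$$y=x-g[u]$$
is an element of $F(L\cup U)_1$ of degree $N'$, and $\varepsilon(y)=0$ because
$P_v=P_{vu}P_u$. By Lemma~\ref{start}, $y=\partial z$ for some $z\in F_2$ of
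degree $N'$. Then $z$ is a cycle in $F/F(L\cup U)$, and by the induction
hypothesis it is a boundary there. Subtracting from $z$ an element of
$\partial F_3$, we may assume that $z\in F(L\cup U)$. Reducing the equation
$y=\partial z$ modulo $F(L)$ now shows that $x$ is a boundary in $F(U)$.
\end{proof}

\section{BETTI NUMBERS AND GRAPHS OF SMALL HEIGHT}

Let $\beta_{p,j}$ be the dimension of the degree $j$ part of $\Tor^A_p(K,K)$.
We use the following standard facts about connected graded algebras
\cite[Chapters 1 and 2]{PP}. The algebra $A$ is {\it Koszul} if
$\beta_{p,j}=0$ for all $p\ne j$, and it is quadratic if and only if this holds for
$p=1,2$. Its Hilbert series $H(A,z)=\sum_j\dim A_j\,z^j$ satisfies
\begin{equation}\label{hilb}
H(A,z)^{-1}=\sum_{p,j}(-1)^p\beta_{p,j}\,z^j .
\end{equation}
If $A$ is quadratic, with space of relations $R\subseteq A_1\otimes A_1$ and
quadratic dual $A^!$, then
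\begin{equation}\label{dual}
\beta_{j,j}=\dim A^!_j=\dim R^{(j)},\qquad
R^{(j)}=\bigcap_{i=0}^{j-2}A_1^{\otimes i}\otimes R\otimes A_1^{\otimes(j-2-i)}.
\end{equation}

For $1\le j\le|v|$, let $\Delta_j(v)$ be the simplicial complex whose simplices
are the chains in the poset
$$\{u: u<v,\ |u|>|v|-j\}.$$
It has dimension $j-2$. We write $\widetilde H$ for reduced homology with
coefficients in $K$, and $\widetilde\chi=\chi-1$.

\begin{prop}\label{betti}
For $p,j\ge1$ we have
$$\beta_{p,j}\le\sum_{|v|\ge j}\dim\widetilde H_{p-2}(\Delta_j(v)),$$
with equality when $j$ is the height $n$. The coefficient of $z^j$ in
$H(A,z)^{-1}$ is $\sum_{|v|\ge j}\widetilde\chi(\Delta_j(v))$.
\end{prop}

\begin{proof}
By Theorem~\ref{res}, $\Tor^A_p(K,K)=H_p(K\otimes_AF)$ for $p\ge1$. The degree
$j$ part of $K\otimes_AF_p$ has as a basis the $t^{-k}[v_1,\dots,v_p]$ with
$k=|v_1|-j+1$. There is one for each chain with $|v_1|\ge j$ and
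$|v_p|>|v_1|-j$, that is, for each $v=v_1$ with $|v|\ge j$ and each
$(p-2)$-simplex $\{v_2,\dots,v_p\}$ of $\Delta_j(v)$.

Filter this complex by $|v_1|$. The first term of \eqref{diff} lowers $|v_1|$,
and the remaining terms form, up to sign, the simplicial boundary in
$\Delta_j(v_1)$. So the associated graded complex is the direct sum of the
augmented chain complexes of the $\Delta_j(v)$, shifted by two. This gives the
inequality and, by \eqref{hilb}, the coefficient of $z^j$. For $j=n$ the
filtration has only one step.
\end{proof}

The graph $\Gamma$ is {\it uniform} if $\Delta_3(v)$ is connected whenever
$|v|\ge3$. This is a restatement of the definition in \cite{RSW1}, where the
first assertion below was originally proved.

\begin{cor}\label{small}
If $\Gamma$ is uniform, then $A$ is quadratic. If moreover $n\le4$, then
$\beta_{p,j}=0$ for all $p\ne j$ except possibly $(p,j)=(3,4)$, and
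$$H(A,z)^{-1}=H(A^!,-z)-\beta_{3,4}\,z^4 .$$
\end{cor}

\begin{proof}
Proposition~\ref{betti} gives $\beta_{p,j}=0$ if $p>j$ or $j>n$. For $j\ge2$
the complex $\Delta_j(v)$ is nonempty, so $\beta_{1,j}=0$. For $j\ge3$ it is
connected, since each of its vertices lies in $\Delta_3(v)$ or is adjacent to a
vertex of $\Delta_3(v)$. So $\beta_{2,j}=0$, and $A$ is quadratic. If $n\le4$,
the only pair left with $p\ne j$ is $(3,4)$. The formula follows from
\eqref{hilb} and \eqref{dual}.
\end{proof}

\section{CELL DECOMPOSITIONS OF MANIFOLDS}

Let $M$ be a compact connected manifold of dimension $d\ge1$ with a regular
cell decomposition; that is, $M$ is a finite CW complex whose characteristic
maps are embeddings of closed balls. Let $\Gamma$ be the Hasse diagram of the
poset of cells, with a least element $*=\emptyset$ and a greatest element $M$
adjoined. A cell $\sigma$ has level $\dim\sigma+1$, and $M$ has level $n=d+2$.

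We need two standard facts. First, every cell lies in a closed $d$-cell, and any
two $d$-cells are linked by a sequence of $d$-cells in which neighbours share a
$(d-1)$-cell. (Removing the cells of codimension at least two does not
disconnect a manifold.) Applied to $M$ and to the boundary spheres of its cells,
this shows that $\Gamma$ is layered and uniform. So $A=A(\Gamma)$ is quadratic.
Second, the complex of chains of nonempty cells is the barycentric subdivision
of the decomposition, and so is homeomorphic to $M$ (see \cite{Bj}). This complex is
$\Delta_n(M)$.

\begin{thm}\label{manifold}
For all $p\ge1$,
$$\beta_{p,n}=\dim\widetilde H_{p-2}(M).$$
In particular, $\dim R^{(n)}=\dim H_d(M;K)$. If $A(\Gamma)$ is numerically
Koszul, then
$$(-1)^n\dim R^{(n)}=\chi(M)-1 .$$
\end{thm}

\begin{proof}
The only vertex of level $n$ is $M$, so the first formula is the case $j=n$ of
Proposition~\ref{betti}. Taking $p=n$ and using \eqref{dual} gives the second.
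The coefficient of $z^n$ is $\chi(M)-1$ in $H(A,z)^{-1}$, by
Proposition~\ref{betti}, and it is $(-1)^n\dim R^{(n)}$ in $H(A^!,-z)$.
Numerical Koszulity says that these two series are equal.
\end{proof}

\section{SURFACES}

Now let $d=2$, so that $\Gamma$ has height four.

\begin{prop}\label{surface}
For any compact connected surface $M$, each of Koszulity and numerical
Koszulity of $A(\Gamma)$ is equivalent to $H_1(M;K)=0$.
\end{prop}

\begin{proof}
By Corollary~\ref{small}, each is equivalent to $\beta_{3,4}=0$. By
Theorem~\ref{manifold}, $\beta_{3,4}=\dim H_1(M;K)$.
\end{proof}

A closed connected oriented surface has $\dim H_1(M;K)=2-\chi(M)$ over every
field. We thus obtain the main theorem of \cite{RSW3}.

\begin{cor}\label{sphere}
Let $\Gamma$ be the graph of a regular cell decomposition of a closed connected
oriented surface $M$. Over any field, these conditions are equivalent:

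i) $A(\Gamma)$ is numerically Koszul;

ii) $A(\Gamma)$ is Koszul;

iii) $\chi(M)=2$, that is, $M$ is a sphere.
\end{cor}

\begin{rem}
Both Hilbert series can also be read off. Let $M$ be as in
Corollary~\ref{sphere}, with $c_i$ cells of dimension $i$, and put
$c=c_0+c_1+c_2+1$. The complex $\Delta_1(v)$ is empty, $\Delta_2(v)$ is the set
of vertices covered by $v$, and $\Delta_3(v)$ is a circle if $v$ is a face and the
subdivided dual graph if $v=M$. So Proposition~\ref{betti} and
Corollary~\ref{small} give
\begin{align*}
H(A,z)^{-1}&=1-cz+(3c_1-1)z^2-(c_1+1)z^3+(\chi(M)-1)z^4,\\
H(A^!,z)&=1+cz+(3c_1-1)z^2+(c_1+1)z^3+z^4 .
\end{align*}
The arXiv version of \cite{RSW3} has $c_0+c_2-1$ as the coefficient of $z^3$ in the
second series. That value is correct only for the sphere, because
$H(A,z)H(A^!,-z)\equiv1\pmod{z^4}$ for every quadratic algebra. The
statement of the main theorem is not affected.
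\end{rem}

\section{TWO FAMILIES OF KOSZUL ALGEBRAS}

A layered graph is {\it complete} if there is an edge from each vertex of $V_i$
to each vertex of $V_{i-1}$, for all $i$. The graph of a finite abstract
simplicial complex is the Hasse diagram of its faces, including the empty face,
with no greatest element adjoined.

\begin{thm}[\cite{RSW3}]\label{families}
If $\Gamma$ is complete, or is the graph of a finite abstract simplicial complex,
then $A(\Gamma)$ is Koszul.
\end{thm}

\begin{proof}
By Proposition~\ref{betti}, it is enough that each $\Delta_j(v)$ has reduced
homology only in dimension $j-2$. In the first case, $\Delta_j(v)$ is a join of
$j-1$ nonempty finite sets. In the second, taking complements in the set $v$
identifies $\Delta_j(v)$ with the barycentric subdivision of the
$(j-2)$-skeleton of the simplex on $v$. Both kinds of complex have the required
property.
\end{proof}

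\begin{rem}
The decompositions in \cite{RSW3} are introduced as regular. The hypothesis
displayed there for surfaces is that each edge has two endpoints and separates
two distinct faces, but the proof also uses that each face is bounded by a simple
cycle, which makes the decomposition regular. The two displayed conditions would
not suffice alone. The quotient of the square grid by the lattice
$\{(a,b)\in\mathbb Z^2: a+b\text{ even}\}$ is a torus with two vertices, four
edges and two faces, and it satisfies both conditions. Its layered graph is
complete, so its splitting algebra is Koszul by Theorem~\ref{families}, although
$\chi=0$.
\end{rem}

\end{document}
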